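\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf On the similarity transformations of non-Hermitian Robin
Laplacians: a short proof of their Hilbert-Schmidt structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The second derivative on a bounded interval with complex Robin boundary
conditions is similar to a normal operator if its eigenvalues are simple.
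Krej\v ci\v r\'ik, Siegl and \v Zelezn\'y showed that the similarity
transformation differs from a unitary operator by a Hilbert-Schmidt one.
We give a short proof that takes neither the eigenvalue asymptotics nor the
basis property for granted. One application of the implicit function theorem
produces an eigenfunction near every high Neumann eigenfunction, and
Fredholm's theorem counts the remaining ones. No contour integral, resolvent
estimate or completeness theorem is needed. The same count also covers
bounded perturbations.
\bigskip \\
\noindent
{\bf Mathematics Subject Classification (2020)}: \\
Primary: 34B24, 34L10, 47B40. Secondary: 47A53, 81Q12.
\end{abstract}

%----------------------%
\section{Introduction}
%----------------------%

Fix $a>0$ and $c_\pm\in\C$, and let $H$ be the operator in $\H:=L^2(-a,a)$
given by
\begin{equation}\label{H.def}
\begin{aligned}
  H\psi&:=-\psi'',\\
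  \Dom(H)&:=\big\{\psi\in W^{2,2}(-a,a):\ \psi'(\pm a)+c_\pm\psi(\pm a)=0\big\}.
\end{aligned}
\end{equation}
We are interested in bounded and boundedly invertible operators $\Omega$ that
make $\Omega H\Omega^{-1}$ normal. When the spectrum is real,
$\Theta=\Omega^*\Omega$ defines an inner product in which $H$ is self-adjoint.
For this reason $H$ serves as a model in quasi-Hermitian quantum mechanics.

The main result of Krej\v ci\v r\'ik, Siegl and \v Zelezn\'y
\cite[Thm.~3.2]{KSZ} concerns the transformation $\Omega$ built from the
eigenfunctions of $H^*$. If all eigenvalues are simple, it is a unitary
operator plus a Hilbert-Schmidt one, so that $\Theta-I$ is an integral
operator with a square-integrable kernel. Their proof imports two facts from
Dunford and Schwartz \cite[Sec.~XIX.3]{DS}, namely the asymptotics of the
complete list of eigenvalues and the Riesz basis property. It then expands
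$\Omega$ and estimates the resulting terms. Bounded perturbations of $H$ are
treated in \cite[Thm.~5.1]{KSZ} by analytic perturbation theory.

A later route is provided by the abstract results of Mityagin and Siegl
\cite[Secs.~3 and 5.3]{MS}. These localise the whole spectrum by resolvent
estimates, determine the ranks of Riesz projections by a homotopy, and invoke
a completeness theorem. One may also follow the classical scheme: count the
zeros of the characteristic determinant inside large contours by Rouch\'e's
theorem, identify their orders with algebraic multiplicities, and apply Bari's
theorem on quadratically close systems \cite[Chap.~VI]{GK}.

In each of these approaches, much of the work goes into showing that no
eigenvalue has been overlooked and that the numbering is not shifted. Here
this is read off from $\Omega$ itself. If the first $N$ terms of the series
defining $\Omega$ are left out, what remains is a Fredholm operator of index
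zero whose range has codimension $N$. Its kernel therefore has dimension $N$,
and this kernel is spanned precisely by the missing eigenfunctions. It only
remains to exhibit \emph{some} eigenfunction near each high Neumann
eigenfunction, and the implicit function theorem does so without any estimate.

Let us say what is borrowed. The theorems are those of \cite{KSZ}. The
principle that high-energy eigenvectors suffice is due to Guo \cite{Guo}, who
established it as a supplement to Bari's theorem and applied it to beam
equations. This is the closest earlier work, and Lemma~\ref{lem.count} is a
version of his result for simple eigenvalues. We prove it directly by the
count just described. The use of the Fredholm alternative to invert an
operator of the form identity plus Hilbert-Schmidt is familiar from the proof
of Bari's theorem; see also \cite{BR} for quadratically close systems in
Sturm-Liouville theory. Taking $1/n$ as a small parameter in a transcendental
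equation is a standard device \cite[Chap.~2]{dB}. Our contribution is the
resulting proof, which takes about a page and relies on textbook facts only.

Section~\ref{sec.prel} lists these facts. The main theorem is proved in
Section~\ref{sec.main} and extended to bounded perturbations in
Section~\ref{sec.pert}. We close with a few comments in Section~\ref{sec.end}.

%----------------------%
\section{Preliminaries}\label{sec.prel}
%----------------------%

The inner product of $\H$ is linear in its second argument. Series of
operators converge in the strong sense.

\subsection{The operator \texorpdfstring{$H$}{H} and the Neumann basis}

The operator $H$ is associated with the closed sectorial form
\[
  \|\psi'\|^2+c_+|\psi(a)|^2-c_-|\psi(-a)|^2,
  \qquad \psi\in W^{1,2}(-a,a),
\]
and $H^*$ is obtained by replacing $c_\pm$ with $\overline{c_\pm}$; see
\cite[Thms.~VI.2.1, VI.2.5, Ex.~VI.2.16]{Kato}. The form domain is compactly
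embedded in $\H$. Hence $H$ has compact resolvent, and so does $H+V$ for every
bounded $V$.

With $k_n:=n\pi/(2a)$, the Neumann eigenfunctions
\[
  \chi_0(x):=(2a)^{-1/2},\qquad
  \chi_n(x):=a^{-1/2}\cos\big(k_n(x+a)\big),\quad n\ge1,
\]
form an orthonormal basis of $\H$. If $f_n\in\H$ and
$\sum_n\|f_n-\chi_n\|^2<\infty$, then
\begin{equation}\label{HS}
  \sum_{n=0}^\infty\chi_n\langle f_n,\cdot\rangle=I+K,
  \qquad
  \|K\|_{\rm HS}^2=\sum_{n=0}^\infty\|f_n-\chi_n\|^2 .
\end{equation}
Indeed, $K:=\sum_n\chi_n\langle f_n-\chi_n,\cdot\rangle$ is bounded by the
Cauchy-Schwarz inequality, and $K^*\chi_n=f_n-\chi_n$.

\subsection{Fredholm's theorem and simple eigenvalues}

Fredholm's theorem \cite[Thm.~6.6]{Brezis} states that, for a compact
operator $K$,
\begin{equation}\label{Fred}
  \Ran(I+K)\ \text{is closed},\qquad
  \dim\ker(I+K)=\dim\Ran(I+K)^\perp<\infty .
\end{equation}

Let $T$ be densely defined with a compact resolvent $R=(T-z)^{-1}$. Since
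$T-\lambda=(I-(\lambda-z)R)(T-z)$, it follows from \eqref{Fred} that
$T-\lambda$ has closed range and that
$\dim\ker(T-\lambda)=\dim\ker(T^*-\overline\lambda)$.

An eigenvalue $\lambda$ is \emph{simple} if $\dim\ker(T-\lambda)^2=1$. In that
case $\Ran(T-\lambda)=\{\phi\}^\perp$, where $\phi$ spans
$\ker(T^*-\overline\lambda)$. This range contains the eigenvectors of $T$ for
all other eigenvalues. It does not contain the eigenvector for $\lambda$, as
there is no Jordan chain. Thus, if $T\psi=\mu\psi$ and $\psi\ne0$,
\begin{equation}\label{biorth}
  \langle\phi,\psi\rangle=0\quad\Longleftrightarrow\quad\mu\ne\lambda .
\end{equation}

%----------------------%
\section{General results}\label{sec.main}
%----------------------%

We first construct high-energy eigenfunctions. At this stage we do not ask
whether there are any others.

\begin{lemma}\label{lem.high}
For all large $n$ there are $\mu_n\in\C$ and $u_n\in\Dom(H^*)$ such that
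\[
  H^*u_n=\overline{\mu_n}\,u_n,\quad u_n(-a)=a^{-1/2},\quad
  \mu_n=k_n^2+\mO(1),\quad \|u_n-\chi_n\|=\mO(n^{-1}).
\]
\end{lemma}

\begin{proof}
For $l\ne0$, the function
\[
  y_l(x):=\cos\big(l(x+a)\big)-\frac{c_-}{l}\sin\big(l(x+a)\big)
\]
solves $-y''=l^2y$ and satisfies the boundary condition at $-a$. The condition
at $a$ reads
\[
  (1+c_-c_+l^{-2})\sin(2al)-(c_+-c_-)\,l^{-1}\cos(2al)=0 .
\]
Substitute $l=k_n+\eps$. Since $2ak_n=n\pi$, this becomes $G(1/k_n,\eps)=0$,
where
\[
  G(w,\eps):=(1+c_-c_+\tau^2)\sin(2a\eps)-(c_+-c_-)\,\tau\cos(2a\eps),
  \qquad \tau:=\frac{w}{1+w\eps}.
\]
The function $G$ does not depend on $n$, is holomorphic near $(0,0)$, and
satisfies $G(0,\eps)=\sin(2a\eps)$. By the implicit function theorem,
$G(w,\eps)=0$ has a solution $\eps(w)=\mO(w)$ for small $w$. For large $n$, put
\[
  l_n:=k_n+\eps(1/k_n)=k_n+\mO(n^{-1}),\qquad
  \mu_n:=l_n^2,\qquad u_n:=a^{-1/2}\,\overline{y_{l_n}} .
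\]
The sine is bounded in horizontal strips, so
$y_{l_n}(x)=\cos(k_n(x+a))+\mO(n^{-1})$ uniformly on $[-a,a]$. All the claims
follow.
\end{proof}

The next lemma accounts for the rest of the spectrum.

\begin{lemma}\label{lem.count}
Let $T$ be a densely defined operator in $\H$ with compact resolvent and only
simple eigenvalues. Suppose that $\mu_n\in\C$ and $u_n\in\Dom(T^*)$ are given
for all large $n$, with
\[
  T^*u_n=\overline{\mu_n}\,u_n,\qquad \mu_n=k_n^2+\mO(1),\qquad
  \sum_n\|u_n-\chi_n\|^2<\infty .
\]
Then the eigenvalues of $T$ can be listed as $\lambda_0,\lambda_1,\dots$ with
non-decreasing real parts, and $\lambda_n=\mu_n$ for all large $n$.
\end{lemma}

\begin{proof}
Take $N$ so large that $u_n\ne0$ and $\Re\mu_n<\Re\mu_{n+1}$ for $n\ge N$.
These $\mu_n$ are distinct eigenvalues of $T$. By \eqref{biorth}, there are
corresponding eigenvectors $v_n$ with $\langle u_m,v_n\rangle=\delta_{mn}$.
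Consider
\[
  A:=\sum_{n=N}^\infty\chi_n\langle u_n,\cdot\rangle .
\]
By \eqref{HS}, with $f_n=0$ for $n<N$, the operator $A-I$ is compact. Since
$Av_n=\chi_n$ for $n\ge N$, the space $\Ran(A)^\perp$ is spanned by
$\chi_0,\dots,\chi_{N-1}$. Hence, by \eqref{Fred},
\[
  F:=\ker A=\{u_n:\ n\ge N\}^\perp
  \quad\text{has dimension } N .
\]

The resolvent $R=(T-z)^{-1}$ maps $F$ into itself, because
$\langle u_n,Rf\rangle=(\mu_n-z)^{-1}\langle u_n,f\rangle$. Being injective,
it maps $F$ onto $F$. Therefore $F\subset\Dom(T)$ and $TF\subset F$. The
restriction of $T$ to $F$ has only simple eigenvalues, so it has exactly $N$
of them. By \eqref{biorth}, an eigenvector of $T$ lies in $F$ if, and only if,
its eigenvalue is none of the $\mu_n$, $n\ge N$.

Thus $T$ has exactly $N$ eigenvalues besides $\mu_N,\mu_{N+1},\dots$ Since
$\Re\mu_n$ increases to $+\infty$, for large $n$ the eigenvalue $\mu_n$ is
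preceded by exactly $N+(n-N)=n$ others.
\end{proof}

We can now prove \cite[Thm.~3.2]{KSZ}. We include the invertibility of
$\Omega$ and the Riesz basis property, which are inputs there.

\begin{theorem}\label{thm.main}
Let $c_\pm\in\C$ be such that all eigenvalues of $H$ are simple, and list them
as $\lambda_0,\lambda_1,\dots$ with non-decreasing real parts. Let
$H^*\phi_n=\overline{\lambda_n}\phi_n$ and $\phi_n(-a)=a^{-1/2}$. For any
orthonormal basis $\{e_n\}_{n=0}^\infty$ of $\H$,
\begin{equation}\label{main}
  \Omega:=\sum_{n=0}^\infty e_n\langle\phi_n,\cdot\rangle=U+L,
\end{equation}
where $U$ is the unitary operator with $U\chi_n=e_n$ and $L$ is
Hilbert-Schmidt.

Moreover, $\Omega$ has a bounded inverse, the vectors $\psi_n:=\Omega^{-1}e_n$
form a Riesz basis of eigenfunctions of $H$, and $\Omega H\Omega^{-1}$ is the
normal operator with eigenvectors $e_n$ and eigenvalues $\lambda_n$.
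\end{theorem}

\begin{proof}
By Lemmas~\ref{lem.high} and~\ref{lem.count}, the listing exists and
$\phi_n=u_n$ for all large $n$. Hence
\begin{equation}\label{close}
  \sum_{n=0}^\infty\|\phi_n-\chi_n\|^2<\infty .
\end{equation}

By \eqref{HS}, $\Omega_0:=\sum_n\chi_n\langle\phi_n,\cdot\rangle$ equals $I+K$
with $K$ Hilbert-Schmidt. As $\Omega=U\Omega_0$, this is \eqref{main} with
$L=UK$.

Using \eqref{biorth}, choose eigenfunctions $\psi_n$ of $H$ with
$\langle\phi_m,\psi_n\rangle=\delta_{mn}$. Then $\Omega_0\psi_n=\chi_n$, so
$\Omega_0$ has dense range and is boundedly invertible by \eqref{Fred}. Hence
so is $\Omega$, and $\Omega\psi_n=e_n$. Finally, for $z$ in the resolvent set,
$\Omega(H-z)^{-1}\Omega^{-1}$ maps $e_n$ to $(\lambda_n-z)^{-1}e_n$. This
identifies $\Omega H\Omega^{-1}$.
\end{proof}

\begin{remark}
The normalisation of $\phi_n$ is that of \cite[Prop.~2.3]{KSZ}. It is always
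possible, since an eigenfunction vanishing at $-a$ would have zero Cauchy data
there. The numbering is fixed in \cite{KSZ} by the asymptotics
$\lambda_n=k_n^2+\mO(1)$, so it agrees with ours for large $n$. Renumbering or
rescaling finitely many $\phi_n$ does not affect \eqref{close}, nor therefore
the conclusions.
\end{remark}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm.main}, let $C_n$ be positive numbers,
bounded and bounded away from zero, and put
$J:=\sum_nC_n^2\chi_n\langle\chi_n,\cdot\rangle$. Then
\[
  \Theta:=\sum_{n=0}^\infty C_n^2\,\phi_n\langle\phi_n,\cdot\rangle
\]
is bounded, positive and boundedly invertible, and $\Theta-J$ is an integral
operator with kernel in $L^2((-a,a)^2)$. For $C_n=1$ we have
$\Theta=\Omega^*\Omega$ and $J=I$.
\end{corollary}

\begin{proof}
We have $\Theta=\Omega_0^*J\Omega_0=J+K^*J+JK+K^*JK$. The last three terms are
Hilbert-Schmidt, and such operators have square-integrable kernels.
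\end{proof}

%----------------------%
\section{Bounded perturbations}\label{sec.pert}
%----------------------%

Let $V$ be any bounded operator in $\H$ and put $T:=H+V$. Only
Lemma~\ref{lem.high} needs a replacement, because the eigenvalue equation can
no longer be solved explicitly. We solve it in the Neumann basis by a
contraction. The map used below is the fixed-point form of
Rayleigh-Schr\"odinger perturbation theory, studied for matrices in
\cite{KKSZ} and related to the method of similar operators \cite{BKU}. That a
bound on the matrix elements of the perturbation is the relevant hypothesis
is known from \cite{MS}.

\begin{lemma}\label{lem.pert}
For all large $n$ there are $\mu_n\in\C$ and $u_n\in\Dom(T^*)$ such that
\[
  T^*u_n=\overline{\mu_n}\,u_n,\quad \langle\chi_n,u_n\rangle=1,\quad
  \mu_n=k_n^2+\mO(1),\quad \|u_n-\chi_n\|=\mO(n^{-2/3}).
\]
\end{lemma}

\begin{proof}
The operator $T^*$ is associated with the form $\langle f',g'\rangle+b(f,g)$
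on $W^{1,2}(-a,a)$, where
\[
  b(f,g):=\overline{c_+}\,\overline{f(a)}\,g(a)
  -\overline{c_-}\,\overline{f(-a)}\,g(-a)+\langle f,V^*g\rangle .
\]
For $x\in\ell^1$ set $(Bx)_m:=\sum_jb(\chi_m,\chi_j)x_j$. Then
$|(Bx)_m|\le M\|x\|_1$ with $M:=(|c_+|+|c_-|)/a+\|V\|$. Moreover, since
$m+n\ge|m-n|^{1/3}n^{2/3}$,
\[
  s_n:=\sum_{m\ne n}\frac1{|k_m^2-k_n^2|}=\mO(n^{-2/3}).
\]

Fix $n$ with $4Ms_n<1$. On the closed set
$X:=\{x\in\ell^1:\ x_n=1,\ \|x\|_1\le2\}$ define $\Phi$ by
\[
  \Phi(x)_n:=1,\qquad
  \Phi(x)_m:=\frac{(Bx)_n\,x_m-(Bx)_m}{k_m^2-k_n^2},\quad m\ne n .
\]
On $X$ we have $|x_m|\le1$ and $|(Bx)_m|\le2M$ for all $m$. So the numerator
is bounded by $4M$, and its values at $x,y\in X$ differ by at most
$(M+2M+M)\|x-y\|_1$. Thus $\Phi$ maps $X$ into itself and is a contraction.
Its fixed point $x$ satisfies
\begin{equation}\label{decay}
  |x_m|\le\frac{4M}{|k_m^2-k_n^2|},\qquad m\ne n .
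\end{equation}
With $\overline{\mu_n}:=k_n^2+(Bx)_n$, the fixed-point equation says that
\begin{equation}\label{matrix}
  k_m^2x_m+(Bx)_m=\overline{\mu_n}\,x_m,\qquad m\ge0 .
\end{equation}

Integration by parts gives
$\langle\chi_m',g'\rangle=k_m^2\langle\chi_m,g\rangle$ for
$g\in W^{1,2}(-a,a)$, so the $\chi_m$ form an orthogonal basis of this space.
By \eqref{decay}, the series $u_n:=\sum_mx_m\chi_m$ converges in it. Now
\eqref{matrix} means that
\[
  \langle f',u_n'\rangle+b(f,u_n)=\overline{\mu_n}\,\langle f,u_n\rangle
\]
for every $f=\chi_m$, and hence for every $f\in W^{1,2}(-a,a)$. That is,
$T^*u_n=\overline{\mu_n}\,u_n$. Finally, $|\mu_n-k_n^2|\le2M$, and
$\|u_n-\chi_n\|\le4Ms_n$ by \eqref{decay}.
\end{proof}

This gives \cite[Thm.~5.1]{KSZ}, without the assumption made there that the
eigenvalues of the unperturbed operator $H$ are simple.

\begin{theorem}\label{thm.pert}
Let all eigenvalues of $H+V$ be simple, and list them with non-decreasing real
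parts. The corresponding eigenvectors $\eta_n$ of $H^*+V^*$ can be normalised
so that
\begin{equation}\label{norm}
  \sum_{n=0}^\infty|\langle\chi_n,\eta_n\rangle-1|^2<\infty .
\end{equation}
For every such normalisation, the conclusions of Theorem~\ref{thm.main} hold
with $H+V$ and $\eta_n$ in place of $H$ and $\phi_n$. In particular,
$\sum_ne_n\langle\eta_n,\cdot\rangle=U+L$ with $L$ Hilbert-Schmidt.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem.pert} and~\ref{lem.count}, the listing exists and
$\eta_n=t_nu_n$ for large $n$, where $t_n=\langle\chi_n,\eta_n\rangle$. The
choice $t_n=1$ achieves \eqref{norm}. Whenever \eqref{norm} holds,
\[
  \|\eta_n-\chi_n\|\le|t_n-1|+|t_n|\,\|u_n-\chi_n\|
\]
is square-summable. This is \eqref{close}, and the remainder of the proof of
Theorem~\ref{thm.main} applies word for word.
\end{proof}

\begin{remark}
The normalisation of $\eta_n$ is left implicit in \cite{KSZ}. Condition
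\eqref{norm} is no restriction, because it is necessary for the conclusion:
the numbers $\langle\eta_n,\chi_n\rangle-1$ are the diagonal entries of
$U^*L$ in the Neumann basis.
\end{remark}

%----------------------%
\section{Conclusions}\label{sec.end}
%----------------------%

The Hilbert-Schmidt structure of $\Omega$ follows from a local existence
statement for high eigenfunctions and from Fredholm's theorem. The asymptotics
of the complete spectrum and the Riesz basis property, on which the original
proof rests, come out as consequences. We never had to show directly that a
region of the complex plane is free of eigenvalues, or to locate the low ones.
Lemma~\ref{lem.pert} is independent of Lemma~\ref{lem.high}, so for $V=0$ it
also yields the structure of $\Omega$, normalised as in \eqref{norm}, without
solving any differential equation.

We have not revisited the further results of \cite{KSZ} on holomorphic
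dependence, on Sobolev spaces and on closed formulae in the
$\mathcal{PT}$-symmetric case. The method is confined to eigenvectors that are
close enough to an orthonormal basis for $A-I$ in Lemma~\ref{lem.count} to be
compact. It does not replace the Riesz basis criteria of \cite{MS} in their
full generality.

\end{document}
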